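\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\db}{\overline\partial}
\newcommand{\wi}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bb}{\boldsymbol{b}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[First order asymptotics of singular Bergman kernels]
{A short proof of the first order asymptotics of singular Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform estimate of Coman and Marinescu for the
Bergman kernel function of a metric with logarithmic poles along a hypersurface.
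The reproducing kernel is written exactly as the projection of one explicit
section, and Pythagoras' theorem then gives the upper and the lower bound
together. The argument improves the error from $p^{-1/8}$ to $p^{-1}$, and shows
that the asymptotics hold whenever the distance to the hypersurface is large
compared with $p^{-1/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Holomorphic sections which vanish to high order along a hypersurface are measured
by partial Bergman kernels \cite{Be07,PS14,RS17}. Coman and Marinescu \cite{CM17}
studied these kernels by comparing them with the Bergman kernel of a singular
metric. The setting for the latter is as follows.

\medskip

(A) $(X,\omega)$ is a compact connected K\"ahler manifold, $n=\dim X$, and
$\Sigma\subset X$ is a smooth hypersurface. We put
$\varrho=\log|S_\Sigma|_{h_\Sigma}$, where $S_\Sigma$ is the canonical section of
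$\mathcal O(\Sigma)$ and $h_\Sigma$ is a smooth metric on this bundle.

\smallskip

(B) $L$ is a holomorphic line bundle on $X$ with a metric $\wi h=he^{-2\xi}$.
Here $h$ is a smooth Hermitian metric, and $\xi$ is smooth on $X\setminus\Sigma$
and equals $t\varrho$ near $\Sigma$, for some $t>0$. Moreover,
$c_1(L,\wi h)\geq\varepsilon\omega$ as currents, for some $\varepsilon>0$.

\medskip

\noindent
Let $H^0_{(2)}(X,L^p)$ be the space of holomorphic sections of $L^p$ which are
square integrable for $\wi h_p=\wi h^{\otimes p}$ and $\omega^n/n!$, and let
$\{S^p_j\}$ be an orthonormal basis. On $X\setminus\Sigma$, the Bergman kernel
function and its expected leading coefficient are
\[
\wi P_p=\sum_j|S_j^p|^2_{\wi h_p}\,,\qquad \bb_0=\frac{c_1(L,\wi h)^n}{\omega^n}\,.
\]

For smooth positive metrics the asymptotics of the Bergman kernel are due to Tian,
Catlin and Zelditch \cite{Ti90,Ca99,Ze98}. Hsiao and Marinescu \cite{HM14}
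extended them to singular metrics, on fixed compact subsets of the regular locus.
The main result of \cite{CM17} allows the point to approach $\Sigma$.

\begin{Theorem}[{\cite[Theorem 1.2]{CM17}}]\label{T:CM}
Under hypotheses (A)-(B) there is $C>1$ such that
\[
\left|\frac{\wi P_p(x)}{p^n\bb_0(x)}-1\right|\leq Cp^{-1/8}
\]
whenever $x\in X\setminus\Sigma$ and $p\in\N$ satisfy $p\dist(x,\Sigma)^{8/3}>C$.
\end{Theorem}

The purpose of this note is to give a simpler proof. What the proof yields is the
following sharper statement.

\begin{Theorem}\label{T:main}
Under hypotheses (A)-(B) there are $C>1$ and $c>0$ such that
\begin{equation}\label{e:main}
\left|\frac{\wi P_p(x)}{p^n\bb_0(x)}-1\right|
\leq C\Big(p^{-1}+e^{-cp\dist(x,\Sigma)^2}\Big)
\end{equation}
whenever $x\in X\setminus\Sigma$ and $p\in\N$ satisfy $p\dist(x,\Sigma)^2>C$.
\end{Theorem}

Theorem \ref{T:main} contains Theorem \ref{T:CM}. Indeed, let $D$ be the diameter
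of $X$ and suppose that $p\dist(x,\Sigma)^{8/3}>\max\{CD^{2/3},1\}$. Then
$p\dist(x,\Sigma)^2>\max\{C,p^{1/4}\}$, so \eqref{e:main} applies and its right
side is $O(p^{-1})$. Example \ref{E:sharp} shows that neither the rate $p^{-1}$
nor the scale $\dist(x,\Sigma)\sim p^{-1/2}$ in \eqref{e:main} can be improved.

Let now $P_{0,p}$ be the partial Bergman kernel function, that is, the Bergman
kernel function for the metric $h^{\otimes p}$ of the space of holomorphic
sections vanishing to order at least $\lfloor tp\rfloor$ along $\Sigma$. The
lower bound in \cite[Theorem 1.3]{CM17} extends to the larger range of
Theorem \ref{T:main}.

\begin{Corollary}\label{C:partial}
If (A)-(B) hold and $\xi\leq0$, there is $C>1$ such that
$P_{0,p}(x)\geq C^{-1}p^ne^{2p\xi(x)}$ whenever $p\dist(x,\Sigma)^2>C$.
\end{Corollary}

The proof of Theorem \ref{T:CM} in \cite{CM17} follows the method of Berndtsson
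\cite{B03}, as does the version for more general singularities on Riemann
surfaces in \cite{CKM}. An upper bound is obtained from the sub-mean value
inequality on a polydisk of radius $r_p$, in K\"ahler coordinates. A lower bound
is obtained separately, by correcting a cut-off frame to a holomorphic section;
the correction has to be estimated both in norm and at the point $x$. The radius
$r_p=p^{-3/8}$ is then chosen to balance the errors $pr_p^3$ and
$(r_p\sqrt p)^{-1}$. Points far from $\Sigma$ are treated by quoting \cite{HM14}.

We replace these steps by one identity, formula \eqref{e:exact}. We write down a
smooth section $F$, supported near $x$, whose Bergman projection is
\emph{exactly} a known multiple of the reproducing kernel at $x$. Thus
$\wi P_p(x)$ is determined by the norm of this projection. The section $F$ is
nearly holomorphic, so this norm is nearly that of $F$, which is a Gaussian
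integral. There is no pointwise estimate of a solution of the $\db$-equation, no
radius to optimize and no special choice of coordinates, and all points of
$X\setminus\Sigma$ are treated alike. The only result we quote is the
H\"ormander--Demailly $L^2$ estimate, which is also used in \cite{CM17}.

The idea of writing a Bergman kernel as the projection of a radial test function
is due to Kerzman \cite{Ke72}. Delin \cite{Del98} adapted it to weighted spaces in
order to prove pointwise upper bounds; see also \cite{DA15}. Our observation is
that it gives two-sided asymptotics on the diagonal if the test function is the
truncated Gaussian defined by the curvature at $x$. For smooth metrics, the
closest argument we know is that of Berman, Berndtsson and Sj\"ostrand
\cite{BBS08}, who construct approximately reproducing kernels to every order and
compare them with the Bergman kernel by means of the $L^2$ estimate. A different
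recent approach to effective bounds for smooth metrics, based on the
Ohsawa--Takegoshi theorem and comparison geometry, is given in \cite{Te26}.

\section{Preliminaries}\label{S:prelim}

\subsection{Bergman projection}
We write $(\cdot\,,\cdot)_p$ and $\|\cdot\|_p$ for the $L^2$ inner product and
norm given by $\wi h_p$ and $\omega$, and $\Pi_p$ for the orthogonal projection
onto $H^0_{(2)}(X,L^p)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:var}
\wi P_p(x)=\max\Big\{|S(x)|^2_{\wi h_p}:\,S\in H^0_{(2)}(X,L^p),\ \|S\|_p\leq1\Big\}.
\end{equation}
From now on, the constants $C$ and those implied by $O(\cdot)$ may change from
line to line, but never depend on $x$ or $p$.

\subsection{Local set-up}\label{SS:local}
The function $\xi-t\varrho$ extends smoothly to $X$. Hence $X$ is covered by
finitely many coordinate unit balls such that, near the concentric closed ball of
radius $2$, the bundle $L$ has a holomorphic frame $\sigma$ and
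\[
|\sigma|^2_{\wi h}=|f|^{-2t}e^{-\psi},\qquad \omega^n/n!=e^{-\kappa}\,dm\,.
\]
Here $\psi$ and $\kappa$ are smooth real functions, $dm$ is Lebesgue measure, and
$f$ is a holomorphic function representing $S_\Sigma$, possibly without zeros. It
suffices to consider the points $x\notin\Sigma$ of one such unit ball.

Taylor's formula gives, for $|z|\leq1$,
\[
\psi(x+z)=\re q(z)+Q(z)+R(z),\qquad
Q(z)=\sum_{j,k}\psi_{j\bar k}(x)z_j\overline z_k\,,
\]
where $q$ is a holomorphic polynomial of degree at most $2$ and
\begin{equation}\label{e:R}
|R(z)|\leq C|z|^3,\qquad|dR(z)|\leq C|z|^2,\qquad|R(z)+R(-z)|\leq C|z|^4.
\end{equation}
Outside $\Sigma$ we have
$\frac i{2\pi}\partial\db\psi=c_1(L,\wi h)\geq\varepsilon\omega$. Therefore
$\bb_0(x)=\pi^{-n}e^{\kappa(x)}\det Q$, and $Q(z)\geq3a|z|^2$ with $a>0$
independent of $x$.

We use $z$ as a coordinate centered at $x$, and put
\[
r=\delta\dist(x,\Sigma),\qquad B=\{|z|<r\}.
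\]
If $\delta>0$ is small enough, independently of $x$, then $r\leq1$, the ball $B$
does not meet $\Sigma$, and $|R(z)|\leq a|z|^2$ on $B$. In particular $f$ has a
holomorphic logarithm on $B$, and the holomorphic frame
$\sigma_x=e^{q/2+t\log f}\sigma$ satisfies $|\sigma_x|^2_{\wi h}=e^{-Q-R}$. Set
\[
N=p^n\bb_0(x),\qquad
d\gamma=\Big(\frac p\pi\Big)^n(\det Q)\,e^{-pQ}\,dm,\qquad
u(z)=pR(z)+\kappa(x+z)-\kappa(x).
\]
Then $\gamma$ is a Gaussian probability measure on $\C^n$, and
\begin{equation}\label{e:weight}
N\,|\sigma_x^{\otimes p}|^2_{\wi h_p}\,\frac{\omega^n}{n!}=e^{-u}\,d\gamma
\quad\text{on }B.
\end{equation}

\section{Asymptotics of the singular Bergman kernel}\label{S:proof}

This section contains the proof of Theorem \ref{T:main}. We need the $L^2$
estimate for $\db$ in the following standard form.

\begin{Theorem}[{\cite[Th\'eor\`eme 5.1]{De82}}]\label{T:db}
Let $E$ be a holomorphic line bundle on a compact K\"ahler manifold $(X,\omega)$
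of dimension $n$, with a singular Hermitian metric $h^E$ such that
$c_1(E,h^E)\geq\lambda\omega$ for a constant $\lambda>0$. Then every $\db$-closed
square integrable $E$-valued $(n,1)$-form $g$ can be written as $g=\db v$ with
$\|v\|^2\leq\lambda^{-1}\|g\|^2$.
\end{Theorem}

For $p$ larger than some $p_0$, the theorem applies to $E=L^p\otimes K_X^{-1}$
with $\lambda=p\varepsilon/2$. Take $g=\db F$, where $F$ is a smooth section of
$L^p$ with compact support in $X\setminus\Sigma$. Then $F-v\in H^0_{(2)}(X,L^p)$,
so $\|F-\Pi_pF\|_p\leq\|v\|_p$. By Pythagoras' theorem,
\begin{equation}\label{e:pyth}
0\leq\|F\|_p^2-\|\Pi_pF\|_p^2\leq\frac2{p\varepsilon}\,\|\db F\|_p^2\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
We keep the notation of Section \ref{SS:local}. By taking the constant in the
theorem large, we may assume that $pr^2$ exceeds any given constant. In particular
$p>p_0$, since $r\leq1$. Let $\chi$ be a smooth radial function with compact
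support in $B$ such that $0\leq\chi\leq1$, $\chi=1$ for $|z|\leq r/2$, and
$|d\chi|\leq C/r$. Define
\[
F=\chi\,e^{u}\,\sigma_x^{\otimes p}.
\]

Let $S\in H^0_{(2)}(X,L^p)$ and write $S=s\,\sigma_x^{\otimes p}$ on $B$, so that
$|S(x)|_{\wi h_p}=|s(0)|$. The measure $\chi\,d\gamma$ is invariant under
$z\mapsto e^{i\theta}z$. Hence \eqref{e:weight} and the mean value property give
\[
N(S,\Pi_pF)_p=N(S,F)_p=\int s\chi\,d\gamma=s(0)\int\chi\,d\gamma\,.
\]
Maximizing the modulus over $\|S\|_p\leq1$ and using \eqref{e:var}, we obtain the
identity
\begin{equation}\label{e:exact}
N^2\,\|\Pi_pF\|_p^2=\wi P_p(x)\Big(\int\chi\,d\gamma\Big)^2.
\end{equation}
By \eqref{e:weight} and \eqref{e:exact}, the inequality \eqref{e:pyth} multiplied
by $N$ reads
\begin{equation}\label{e:key}
0\leq\int\chi^2e^u\,d\gamma-\frac{\wi P_p(x)}N\Big(\int\chi\,d\gamma\Big)^2
\leq\frac2{p\varepsilon}\int\big|\db\chi+\chi\,\db u\big|^2_\omega\,e^u\,d\gamma\,.
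\end{equation}

It remains to evaluate these three integrals. We have
$d\gamma\leq Cp^ne^{-3ap|z|^2}dm$ on $\C^n$ and $|u|\leq ap|z|^2+C$ on $B$. Put
$\tau=e^{-apr^2/4}$. The substitution $w=\sqrt p\,z$ shows that
$\gamma\{|z|\geq r/2\}=O(\tau)$ and that, for $0\leq k\leq6$,
\begin{equation}\label{e:mom}
\int_B|z|^ke^{|u|}\,d\gamma=O(p^{-k/2}),\qquad
\int_{r/2\leq|z|<r}e^{|u|}\,d\gamma=O(\tau).
\end{equation}
In particular $\int\chi\,d\gamma$ and $\int\chi^2\,d\gamma$ are both $1+O(\tau)$.
Next, $|e^u-1-u|\leq u^2e^{|u|}$, and the measure $\chi^2d\gamma$ is invariant
under $z\mapsto-z$. So by \eqref{e:R} and \eqref{e:mom},
\begin{align*}
\Big|\int\chi^2(e^u-1)\,d\gamma\Big|
&\leq\int_B\Big(\tfrac12\,|u(z)+u(-z)|+u^2e^{|u|}\Big)\,d\gamma\\
&\leq C\int_B\big(|z|^2+p|z|^4+p^2|z|^6\big)e^{|u|}\,d\gamma=O(p^{-1}).
\end{align*}
Finally, $|\db u|_\omega^2\leq C(1+p^2|z|^4)$ by \eqref{e:R}, while
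$|\db\chi|_\omega^2\leq Cr^{-2}\leq Cp$ and $\db\chi=0$ for $|z|<r/2$. By
\eqref{e:mom}, the right side of \eqref{e:key} is $O(p^{-1}+\tau)$. Thus
\eqref{e:key} becomes
\[
\frac{\wi P_p(x)}N\,\big(1+O(\tau)\big)=1+O(p^{-1}+\tau).
\]
Since $\tau$ is small when $pr^2$ is large, this is \eqref{e:main} with
$c=a\delta^2/4$.
\end{proof}

\section{Partial Bergman kernel and sharpness}\label{S:partial}

We first deduce Corollary \ref{C:partial}, by the comparison used in
\cite[Section 5]{CM17}.

\begin{proof}[Proof of Corollary \ref{C:partial}]
A section in $H^0_{(2)}(X,L^p)$ vanishes along $\Sigma$ to an order greater than
$tp-1$, hence at least $\lfloor tp\rfloor$. Since $h\leq\wi h$, its norm for
$h^{\otimes p}$ is at most its norm for $\wi h_p$. By \eqref{e:var} and its
analogue for $P_{0,p}$ we get $P_{0,p}\geq e^{2p\xi}\wi P_p$. When
$p\dist(x,\Sigma)^2$ is large, Theorem \ref{T:main} gives
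$\wi P_p(x)\geq p^n\bb_0(x)/2\geq(p\varepsilon)^n/2$.
\end{proof}

The next example shows that both terms in \eqref{e:main} are needed. Related
computations on the Riemann sphere can be found in \cite[Section 5]{CKM}.

\begin{Example}\label{E:sharp}
Let $X=\mathbb P^1$, $\Sigma=\{0\}$, $L=\mathcal O(1)$ with the Fubini--Study
metric $h$, and $\omega=c_1(L,h)$. The function $y=|z|^2/(1+|z|^2)$ is comparable
to $\dist(z,0)^2$ and pushes $\omega$ forward to Lebesgue measure on $[0,1]$. Take
$\wi h=y^{-1/2}h$. Then $t=\bb_0=1/2$ and $N=p/2$.

The monomials $z^j$, $0\leq j\leq p$, satisfy
$|z^j|^2_{\wi h_p}=y^\nu(1-y)^{N-\nu}$ with $\nu=j-N$. Those with $\nu>-1$ form an
orthogonal basis of $H^0_{(2)}(X,L^p)$. Their squared norms are beta integrals, so
\[
\wi P_p=(N+1)\,T(y),\qquad
T(y)=\sum_{\nu>-1}\binom N\nu y^\nu(1-y)^{N-\nu},
\]
where the binomial coefficients are defined by the gamma function.

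If $p$ is even, then $T=1$ and the left side of \eqref{e:main} equals $2/p$. If
$p$ is odd, then $T(1)=1$ and the sum for the derivative telescopes:
\[
T'(y)=-\frac12\binom N{-1/2}y^{-3/2}(1-y)^{N+1/2}.
\]
Since $\binom N{-1/2}\sim(\pi N)^{-1/2}$, at the points where $y=\alpha/N$, with
any fixed $\alpha>0$, we find
\[
\frac{\wi P_p}{p\,\bb_0}\longrightarrow
1+\frac1{2\sqrt\pi}\int_\alpha^\infty s^{-3/2}e^{-s}\,ds>1
\qquad(p\to\infty,\ p\text{ odd}).
\]
Hence the first order asymptotics fail at distances of order $p^{-1/2}$ from
$\Sigma$.
\end{Example}

\end{document}
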